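# A diameter proof of the law of large numbers for multi-drawing Pólya urns

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mailler and Steiner proved that a balanced multi-drawing Pólya urn whose replacement vectors are close to one another converges in probability to the unique fixed point of its mean map. We give a short proof from first principles. The set of limit points of the urn lies in the convex hull of its own image under the mean map. That map shrinks distances, so the set is a single point. The argument constructs the fixed point, gives almost sure convergence, and covers equality in the hypothesis, whose constant is optimal. A separate short argument treats arbitrary colour spaces.

## 1. Introduction

### The theorem

Write $\|\cdot\|$ for the $\ell^1$ norm, $[d]=\{1,\dots,d\}$, and $\Delta$ for the set of probability vectors in $\mathbb R^d$. Fix an integer $m\ge2$ and a real number $\sigma>0$. For each $c\in[d]^m$, fix a *replacement vector* $r_c\in[0,\infty)^d$ with $\|r_c\|=\sigma$.

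The urn starts from a nonzero vector $U(0)\in[0,\infty)^d$. Its composition at time $n$ is
$$x_n=U(n)/\|U(n)\|\in\Delta .$$
Given the past, draw $m$ independent colours with law $x_n$. If the resulting ordered tuple is $c$, set $U(n+1)=U(n)+r_c$. The conditional mean of this increment is $\sigma F(x_n)$, where
$$F:\Delta\to\Delta,\qquad F(x)=\frac1\sigma\sum_{c\in[d]^m}x^{\otimes m}(c)\,r_c,\qquad x^{\otimes m}(c)=x(c_1)\cdots x(c_m).$$

**Theorem 1.** *Suppose that*
$$\|r_c-r_{c'}\|\le 2\sigma/m\qquad\text{for all }c,c'\in[d]^m. \tag{1}$$
*Then $F$ has a unique fixed point $x^*\in\Delta$, and $x_n\to x^*$ almost surely for every nonzero $U(0)$.*

The main theorem of Mailler and Steiner [MS, Theorem 1.3] is the case $m=2$, with strict inequality in (1) and convergence in probability. In their notation, $r_{(j,k)}=(R_{ijk})_{i\le d}$ and $F(x)=\mathcal R(x,x)/\sigma$. Their assumptions (T) and (B) are our standing assumptions on $r_c$, and (E) is the strict form of (1). Their Theorem 4.2 is the corresponding statement for general $m$.

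### Previous proofs and methods

The proof in [MS] is the only one I know that was written for this theorem. It represents the urn as a labelled random directed acyclic graph and uses a theorem of Janson to show that the ancestry of a late vertex is locally a tree. It then studies a tree-indexed Markov chain on pairs of colours, using the tensor ergodicity coefficients of Fasino and Tudisco [FT].

Stochastic approximation offers another route. Lasmar, Mailler and Selmi [LMS, Theorem 1(a)] apply the ODE method to multi-drawing urns and obtain almost sure convergence under a Euclidean drift condition. Siegmund and Yakir [SY] treat related urns under a Euclidean contraction condition, using the Robbins–Siegmund theorem.

As [MS] remark, (E) makes $F$ a contraction in $\ell^1$. One can therefore also deduce their theorem, with almost sure convergence, from the general theory of contractive stochastic approximation [Bo]. Kaur [K, Theorem 1] argues in this way for a different urn. Such a deduction leaves the work to the theory it quotes.

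The most elementary treatment of that theory that I know is Chandak's [C], which builds on Bravo and Cominetti [BC]. It obtains the fixed point from Banach's theorem and subtracts an averaged noise sequence to form auxiliary iterates. It then proves a Lyapunov drift inequality and solves the resulting recursion. The main theorems of [C] require larger step sizes than the urn has, although the method adapts.

### What is new

The main contribution is the proof in Section 2. It needs no random graph, differential equation, auxiliary iteration, drift recursion, martingale convergence theorem or fixed-point theorem. Its only probabilistic input is one variance bound. Convergence and the existence of $x^*$ both follow from a single inclusion of sets. Unlike [C], it gives no rate.

The same proof covers equality in (1), where $F$ need not have Lipschitz constant less than 1. Section 3 shows that the constant in (1) is optimal. It also treats drawing without replacement, which [MS, §1.3] expected to be true but did not cover. Section 4 reproves their theorem for infinitely many colours and makes its hypothesis explicit. Neither section is needed for Theorem 1.

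The ingredients are classical. Step 1 is the cancellation behind Dobrushin's coefficient [D], and Step 2 is Rajchman's proof of the strong law (see [Ch, §5.1]). A convex-hull inclusion like that in Step 3 appears for inhomogeneous Markov chains in [BR, Proposition 4.1], where it is derived from differential inclusions. Given Step 1, the existence of $x^*$ would also follow from Edelstein's theorem [Ed].

## 2. Proof of Theorem 1

Dividing $U$ and all the $r_c$ by $\sigma$, we may assume that $\sigma=1$. We use twice the fact that a set has the same diameter as its closed convex hull. This holds because convex combinations satisfy
$$\Big\|\sum_i\alpha_iv_i-\sum_j\beta_jv_j\Big\|\le\sum_{i,j}\alpha_i\beta_j\|v_i-v_j\|.$$

**Step 1: $F$ shrinks distances.** Let $x\ne y$ in $\Delta$, and put $t=\|x-y\|/2\in(0,1]$. The coordinatewise minimum $z$ of $x$ and $y$ has mass $1-t$. Hence $x^{\otimes m}-z^{\otimes m}$ and $y^{\otimes m}-z^{\otimes m}$ are nonnegative, and each has mass
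$$w=1-(1-t)^m<mt .$$
Cancelling the common part $z^{\otimes m}$ gives $F(x)-F(y)=w(a-b)$, where $a$ and $b$ are convex combinations of the $r_c$. By (1),
$$\|F(x)-F(y)\|\le 2w/m<2t=\|x-y\|. \tag{2}$$

**Step 2: the urn is asymptotically an average of values of $F$.** Write
$$U(n)=U(0)+\sum_{k<n}F(x_k)+M_n .$$
Each increment of $M_n$ is a difference of two probability vectors and has conditional mean zero given the past. In each coordinate, the increments are thus orthogonal and bounded by 1, so each coordinate of $M_n$ has second moment at most $n$. Therefore
$$\mathbb E\sum_{j\ge1}\|M_{j^2}/j^2\|_2^2\le d\sum_{j\ge1} j^{-2}<\infty,$$
and $M_{j^2}/j^2\to0$ almost surely. For $j^2\le n<(j+1)^2$ we have $\|M_n-M_{j^2}\|\le4j$, so $M_n/n\to0$ almost surely. Since $\|U(n)\|=\|U(0)\|+n$, we conclude that, almost surely,
$$x_n=\frac1n\sum_{k<n}F(x_k)+o(1). \tag{3}$$

**Step 3: the limit set is a point.** Fix an outcome for which (3) holds. Let $L\subseteq\Delta$ be the set of subsequential limits of $(x_n)$, which is nonempty and compact. Let $H$ be the closed convex hull of $F(L)$.

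Since $\Delta$ is compact and $F$ is continuous, $\operatorname{dist}(F(x_k),F(L))\to0$. Distance to a convex set is a convex function, so (3) gives
$$\operatorname{dist}(x_n,H)\le\frac1n\sum_{k<n}\operatorname{dist}(F(x_k),H)+o(1)\longrightarrow0 .$$
Thus $L\subseteq H$. By compactness, choose $x,y\in L$ maximising $\|F(x)-F(y)\|$. Then
$$\|x-y\|\le\operatorname{diam}L\le\operatorname{diam}H=\|F(x)-F(y)\| .$$
By (2), this forces $x=y$, and so $\operatorname{diam}L=0$. Hence $x_n$ converges to a point $x^*$, and the inclusion $L\subseteq H$ reads $x^*=F(x^*)$.

By (2) again, $F$ has no other fixed point. So $x^*$ depends neither on the outcome nor on $U(0)$. ∎

## 3. Two complements

**The constant in (1) cannot be increased.** Take $d=2$, $\sigma=1$ and any $\theta\in(1/m,1]$. Let $r_c=(0,1)$ if $c=(2,\dots,2)$, and $r_c=(\theta,1-\theta)$ otherwise. Then $\max\|r_c-r_{c'}\|=2\theta$, which can be arbitrarily close to $2/m$. The first coordinate of $F(p,1-p)$ is
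$$\theta\big(1-(1-p)^m\big).$$
This function fixes $0$, has slope $m\theta>1$ there, and is at most $1$ at $p=1$. It therefore has a second fixed point in $(0,1]$, so uniqueness fails.

**Drawing without replacement.** Suppose that $U(0)$ and the $r_c$ have integer entries and that $\|U(0)\|\ge m$. At each step, draw $m$ distinct balls in order, note their colours $c$, return them, and add $r_c$. Then Theorem 1 still holds.

Indeed, this sample has the law of a sample with replacement conditioned on no ball being repeated. A repetition has probability at most $\binom m2/\|U(n)\|=O(1/n)$. The conditional mean of $(U(n+1)-U(n))/\sigma$ is therefore $F(x_n)+O(1/n)$. In Step 2, centre the increments at their true conditional means. The additional errors have average tending to zero, so (3) still holds. Steps 1 and 3 are unchanged.

## 4. Arbitrary colour spaces

Step 3 uses compactness, so general colour spaces need a different argument. As in [MS, §6], we draw two balls at a time.

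Let $S$ be a measurable space, $K$ a probability kernel from $S^2$ to $S$, and $U_0$ a finite nonzero measure on $S$. Put $\mu_n=U_n/U_n(S)$. Given the past, draw $Z_n$ with law $\mu_n\otimes\mu_n$ and set $U_{n+1}=U_n+\sigma K(Z_n,\cdot)$. Define
$$\delta=\sup\{|K(a,A)-K(b,A)| : a,b\in S^2,\ A\subseteq S\text{ measurable}\}.$$
This is the Lipschitz constant of $\alpha\mapsto\alpha K$ on probability measures, in total variation. Point masses give the lower bound, and cancelling common parts as in Step 1 gives the upper bound.

**Theorem 2.** *If $\delta<1/2$, there is a unique probability measure $\nu$ with $(\nu\otimes\nu)K=\nu$. Moreover, $\mu_n(g)\to\nu(g)$ in $L^2$ for every bounded measurable $g:S\to\mathbb R$.*

This gives [MS, Theorem 6.5]. The hypothesis there is that the two partial Lipschitz constants of $(\alpha,\beta)\mapsto\alpha K\otimes\beta K$, in total variation, sum to less than 1. Tensoring with a probability measure preserves total variation distance, so both constants equal $\delta$. Their hypothesis is therefore exactly $\delta<1/2$, which supplies the checkable criterion they ask for. Their conclusion, convergence in probability in the weak topology, follows because a basic neighbourhood of $\nu$ involves finitely many test functions.

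The proof combines two standard devices: the sum-of-oscillations seminorm from interacting particle systems [L, Chapter I], and the tensor-power moments used in propagation of chaos [S].

*Proof.* The map $\mu\mapsto(\mu\otimes\mu)K$ is $2\delta$-Lipschitz in total variation, so Banach's theorem gives a unique $\nu$. Put $\varepsilon=1-2\delta\in(0,1]$.

For bounded measurable $f:S^k\to\mathbb R$, let $\operatorname{osc}_i f$ be the supremum of $|f(x)-f(y)|$ over pairs that differ only in coordinate $i$. Put $[f]=\sum_i\operatorname{osc}_if$, so that $\sup f-\inf f\le[f]$. Define
$$a_k(n)=\sup_{[f]\le1}\big|\mathbb E\,\mu_n^{\otimes k}(f)-\nu^{\otimes k}(f)\big|\le1,\qquad A_k=\limsup_{n\to\infty}a_k(n).$$
By adding constants, we may restrict the supremum to functions with $0\le f\le1$.

For $i\le k$, define a function of $k+1$ variables by
$$(K_if)(x_1,\dots,x_{i-1},u,v,x_{i+1},\dots,x_k)=\int f(x_1,\dots,x_k)\,K((u,v),dx_i).$$
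Its oscillation in $x_j$ is at most $\operatorname{osc}_jf$. Its oscillations in $u$ and in $v$ are each at most $\delta\operatorname{osc}_if$. Hence $[K_if]\le[f]-\varepsilon\operatorname{osc}_if$. Summing over $i$, and using the fixed-point equation for $\nu$, we have
$$\sum_{i=1}^k[K_if]\le(k-\varepsilon)[f],\qquad \nu^{\otimes(k+1)}(K_if)=\nu^{\otimes k}(f). \tag{4}$$

Now $\mu_{n+1}=(1-\gamma_n)\mu_n+\gamma_nK(Z_n,\cdot)$, where $\gamma_n=(n+1+U_0(S)/\sigma)^{-1}$. Expand the $k$-th tensor power to first order in $\gamma_n$ and average over $Z_n$. Uniformly in $0\le f\le1$,
$$\mathbb E\,\mu_{n+1}^{\otimes k}(f)=(1-k\gamma_n)\,\mathbb E\,\mu_n^{\otimes k}(f)+\gamma_n\sum_{i=1}^k\mathbb E\,\mu_n^{\otimes(k+1)}(K_if)+O_k(\gamma_n^2).$$
Subtract $\nu^{\otimes k}(f)$ and use (4). For $n\ge k$, this gives
$$a_k(n+1)\le(1-k\gamma_n)\,a_k(n)+\gamma_n(k-\varepsilon)\,a_{k+1}(n)+O_k(\gamma_n^2).$$
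Take any $B>(1-\varepsilon/k)A_{k+1}$. For all large $n$,
$$a_k(n+1)-B\le(1-k\gamma_n)\big(a_k(n)-B\big).$$
Since $\sum_n\gamma_n=\infty$, it follows that $A_k\le B$. Thus $A_k\le(1-\varepsilon/k)A_{k+1}$ for every $k$. Iterating, and using $A_{N+1}\le1$,
$$A_k\le\prod_{j=k}^N\Big(1-\frac\varepsilon j\Big)\longrightarrow0\qquad(N\to\infty).$$

In particular $A_1=A_2=0$. Applied to multiples of $g$ and $g\otimes g$, this gives $\mathbb E\,\mu_n(g)\to\nu(g)$ and $\mathbb E[\mu_n(g)^2]\to\nu(g)^2$. Hence $\mu_n(g)\to\nu(g)$ in $L^2$. ∎
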